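\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ed}{\overset{\mathrm{d}}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\title{Divisible Stationary Processes with Values in Polish Monoids}
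\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ergodic stationary process is weakly-mixing whenever it has stationary convolution roots arbitrarily close to the identity. The indexing group is arbitrary, and the values may lie in any Polish monoid, commutative or not. This extends the known theorems on real stable and infinitely divisible processes, and the proof replaces Fourier analysis by a homotopy argument. For values in a group with a bi-invariant metric, roots of unbounded order suffice if the marginal has trivial stabilizer. For general Polish groups they do not. We also extend the characterization of ergodicity by null actions to processes with values in Lie groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G$ be a group and let $L$ be a \emph{Polish monoid}, that is, a Polish space with a jointly continuous associative multiplication and an identity element $1$. An $L$-valued \emph{$G$-process} $\bX=(X_g)_{g\in G}$ is \emph{stationary} if its law $\P_\bX$ on $L^G$ is invariant under the shifts $(hx)_g=x_{h^{-1}g}$. It is \emph{ergodic} if every invariant vector of $L^2(\P_\bX)$ is constant, and \emph{weakly-mixing} if every finite-dimensional invariant subspace of $L^2(\P_\bX)$ consists of constants.

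A \emph{root} of $\bX$ of order $n$ is a stationary $L$-valued $G$-process $\bY$ such that
\[
\bX\ed\big(Y^1_gY^2_g\cdots Y^n_g\big)_{g\in G},
\]
where $\bY^1,\dots,\bY^n$ are independent copies of $\bY$. We say that $\bX$ has \emph{small roots} if, for every neighborhood $U$ of $1$ and every $\eta>0$, some root satisfies $\P(Y_e\notin U)<\eta$. For $L=(\R,+)$, every stationary infinitely divisible process has small roots. In particular so does every stationary symmetric $\alpha$-stable ($S\alpha S$) process.

For real $S\alpha S$ processes, the equivalence of ergodicity and weak-mixing is due to Podg\'orski \& Weron on $\Z$ and $\R$ (see \cite{Po}), to Wang, P.~Roy \& Stoev \cite{WRS} on $\Z^d$ and $\R^d$, and to Avraham-Re'em \cite{AR} on countable amenable groups. In one-dimensional time it was proved for infinitely divisible processes by Rosi\'nski \& \.Zak \cite{RZ}, and for max-infinitely divisible processes by Kabluchko \& Schlather \cite{KS}. The most general result we know is that of Avraham-Re'em \& E.~Roy \cite{ARR}: the equivalence holds over any group for real infinitely divisible processes that are separable in probability. In all these works the operation on the values is commutative, and the law of the process is given by an explicit exponential formula. Our first result needs neither feature.

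\begin{theorem}\label{thm:main}
Let $G$ be any group and $L$ any Polish monoid. A stationary $L$-valued $G$-process with small roots is ergodic if and only if it is weakly-mixing.
\end{theorem}

The process need not be separable in probability, and its law need not belong to a convolution semigroup. The theorem applies, for instance, to values in Lie groups, in homeomorphism groups of compact metric spaces, and in monoids of singular matrices.

The purely algebraic notion of infinite divisibility asks for roots of every order and does not require them to be small. Rotations of the circle are divisible in this sense (Example \ref{ex:circle}), so some condition has to rule out Haar measures of compact subgroups. The \emph{stabilizer} of a probability measure $\lambda$ on a Polish group is the compact subgroup $\{x:\delta_x*\lambda=\lambda\}$.

\begin{theorem}\label{thm:biinv}
Let $G$ be any group and $L$ a Polish group with a compatible bi-invariant metric, such as an Abelian, compact or discrete one. Let $\bX$ be a stationary $L$-valued $G$-process with roots of arbitrarily large order, such that the law of $X_e$ has trivial stabilizer. Then $\bX$ is ergodic if and only if it is weakly-mixing.
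\end{theorem}

One would like Theorem \ref{thm:biinv} to hold for all Polish groups. This is false.

\begin{proposition}\label{prop:counter}
There are a metabelian Polish group $L$ with no non-trivial compact subgroup, and a stationary $L$-valued $\Z$-process with roots of every order, which is ergodic but not weakly-mixing.
\end{proposition}

We turn to deciding when a process is ergodic. Rosi\'nski \cite{Ro} represented every stationary non-Gaussian $S\alpha S$ process over a non-singular action. Samorodnitsky \cite{Sa} proved on $\Z$ and $\R$ that the process is ergodic exactly when this action is \emph{null}, meaning that it has no absolutely continuous invariant probability measure (a.c.i.p.). This criterion was carried to $\Z^d$ and $\R^d$ in \cite{WRS}, and to countable amenable groups in \cite{AR} and, for weak-mixing, by Mj, P.~Roy \& Sarkar \cite{MRS}. For real infinitely divisible processes the role of the non-singular action is played by the L\'evy measure; see E.~Roy \cite{Roy07} for $\Z$ and \cite{ARR} for general groups.

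Let $G$ be countable and $L$ a Polish group. By an \emph{invariant L\'evy process} we mean a c\`adl\`ag process $(\bZ(t))_{t\geq0}$ in the group $L^G$, starting at the identity, with independent time-homogeneous increments $\bZ(s)^{-1}\bZ(t)$, such that every $\bZ(t)$ is a stationary $G$-process. Each $\bZ(t)$ has the small roots $\bZ(t/n)$. The jumps $\bZ(t-)^{-1}\bZ(t)$ form a Poisson process of intensity $dt\otimes\Pi$, where the \emph{L\'evy measure} $\Pi$ is a $\sigma$-finite $G$-invariant measure on $L^G\setminus\{1\}$. We call $\bZ$ \emph{pure-jump} if it is measurable with respect to its jumps. If $L$ is a connected Lie group with Lie algebra $\mathfrak l$, then $\bZ$ also has a \emph{Gaussian part}, which is a stationary $\mathfrak l$-valued Gaussian $G$-process (Section \ref{sec:levyprelim}).

\begin{theorem}\label{thm:null}
Let $G$ be a countable group, $L$ a Polish group and $\bZ$ an invariant L\'evy process. Put $\bX=\bZ(1)$ and suppose that the law of $X_e$ has trivial stabilizer.
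\begin{enumerate}
\item If $\bZ$ is pure-jump, then $\bX$ is ergodic if and only if $\Pi$ is null.
\item If $L$ is a connected Lie group, then $\bX$ is ergodic if and only if $\Pi$ is null and the Gaussian part is ergodic.
\end{enumerate}
Without the assumption on the stabilizer, the same conditions characterize the property that $\bZ(t)$ is ergodic for every $t>0$.
\end{theorem}

The stabilizer is automatically trivial if $L$ is compact, if $L$ has no non-trivial compact subgroup, or if $L$ is locally compact and $\bZ$ is symmetric (Remark \ref{rem:stab}).

This gives a form of the null criterion for stable noise in any connected Lie group $L$. Let $\alpha\in(0,2)$, let $G\curvearrowright(\Omega,m)$ be a non-singular action on a standard $\sigma$-finite space, let $c$ be a $\{\pm1\}$-valued cocycle, and let $f_0:\Omega\to\mathfrak l$ satisfy $\int|f_0|^\alpha dm<\infty$. Put
\[
w_g=\frac{d(g_*m)}{dm},\qquad f_g=c_g\,w_g^{1/\alpha}\,f_0\circ g^{-1},
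\]
and assume that the supports of the $f_g$ cover $\Omega$. Let $\Pi$ be the image of $m\otimes|r|^{-1-\alpha}dr$ under
\begin{equation}\label{eq:Theta}
\Theta:\Omega\times(\R\setminus\{0\})\to L^G,\qquad \Theta(\omega,r)=\big(\exp(rf_g(\omega))\big)_{g\in G}.
\end{equation}
Let $\bZ$ be the symmetric L\'evy process with L\'evy measure $\Pi$ and no Gaussian part (Section \ref{sec:stable}). We call $\bZ(1)$ the \emph{$S\alpha S$-driven process} of these data. When $L=\R$ it is, up to a scale factor, the $S\alpha S$ process with Rosi\'nski representation $(f_g)_{g\in G}$.

\begin{theorem}\label{thm:stable}
Let $G$ be a countable group and $L$ a connected Lie group. An $L$-valued $S\alpha S$-driven process is ergodic if and only if it is weakly-mixing, if and only if the action $G\curvearrowright(\Omega,m)$ is null.
\end{theorem}

Taking $L=\R$ and $G$ amenable gives the null criterion of \cite{AR}.

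\begin{remark}
Section \ref{sec:examples} shows that Theorem \ref{thm:main} fails if the roots are not small, if the factors are not identically distributed, or if the multiplication is merely Borel. We leave two points undecided. One is whether Theorem \ref{thm:main} holds with non-stationary roots. The other is whether the stabilizer assumption is needed for the single-time statements of Theorem \ref{thm:null}.
\end{remark}

\subsection*{About the proofs}

An observation of Samorodnitsky \cite{Sa} (see also \cite[\S2]{ARR}) is that an ergodic law does not change when one of its convolution factors is conditioned on an invariant event. In the real case one then divides by a non-vanishing characteristic function and finds that the factor is ergodic. We use the observation, but convolution on a general monoid admits no such cancellation.

In its place we use topology. An ergodic process that is not weakly-mixing has a factor $C$ which is a non-trivial orbit of a compact group $K$. Take $2n$ independent copies $a_1,\dots,a_n,b_1,\dots,b_n$ of a small root of order $n$, and slide a window along them:
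\[
\Phi_j=a_{j+1}\cdots a_n\,b_1\cdots b_j,\qquad 0\leq j\leq n.
\]
Each $\Phi_j$ has the law of the process. Consecutive windows are close, because $a_j\Phi_j=\Phi_{j-1}b_j$. Now let $k\in K$ act on the compact factor of $(b_1,\dots,b_n)$ alone, and record the point of $C$ determined by $\Phi_j$. We obtain a chain of maps $K\to C$ with small steps, leading from a constant map to the orbit map. This is impossible, as the orbit map is not null-homotopic. Acting by a group element on a portion of a word of varying length recalls the topological proofs of necklace splitting \cite{Al}.

Theorem \ref{thm:biinv} uses the same obstruction with another chain. Theorems \ref{thm:null} and \ref{thm:stable} are closer to earlier work. Their sufficiency part is the Poisson suspension argument of \cite{Roy07,ARR}, and the passage to the non-singular action is E.~Roy's Maharam extension \cite{Roy12}. For necessity, we avoid cancellation by biasing the noise during a time interval of vanishing length.

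\subsection*{Notations and general settings}

The identity of $G$ is $e$, and $1$ denotes the identity of both $L$ and $L^G$. The space $L^G$ carries the product $\sigma$-algebra. Spaces $L^2$ are real, except when unitary representations are mentioned. For a Polish space $A$, the space $\Prob(A)$ of Borel probability measures has the weak topology, and $\nu(\phi)=\int\phi\,d\nu$. Integrals over compact groups are taken with respect to the Haar probability measure.

For countable $G$, a \emph{$G$-system} $(A,\sigma)$ is a Polish space on which $G$ acts by homeomorphisms, together with an invariant probability measure. We write $\I(\sigma)$ for the set of invariant probability measures that are absolutely continuous with respect to $\sigma$. Their densities are invariant functions, so $\I(\sigma)=\{\sigma\}$ if $\sigma$ is ergodic.

An orthogonal representation is \emph{weakly-mixing} if it has no non-zero finite-dimensional invariant subspace. We use the standard fact that the tensor product of a weakly-mixing representation with any representation is weakly-mixing \cite[\S2.2]{KL}.

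\section{A homotopy obstruction on compact factors}\label{sec:homotopy}

In this section $G$ is countable. An orbit $C\subset\R^d$ of a closed subgroup of $\mathrm O(d)$ is a compact smooth submanifold, possibly disconnected. By the tubular neighborhood theorem there is $\epsilon>0$ such that $\{u:\dist(u,C)\leq3\epsilon\}$ retracts continuously onto $C$. We call such an $\epsilon$ \emph{admissible} for $C$.

\begin{lemma}\label{lem:top}
Let $K$ be a closed subgroup of a countable product of orthogonal groups, and let $\pi:K\to\mathrm O(d)$ be one of the coordinate projections. Let $C$ be an orbit of $\pi(K)$ with more than one point, and let $\epsilon$ be admissible for $C$. Then there are no continuous maps $h_0,\dots,h_n:K\to\R^d$ such that $h_0$ is constant, $h_n(k)=\pi(k)v$ for some $v\in C$, and
\[
\dist(h_j(k),C)\leq\epsilon,\qquad |h_j(k)-h_{j-1}(k)|\leq\epsilon
\]
for all $k\in K$ and all $j$.
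\end{lemma}

\begin{proof}
Suppose such maps exist. Let $N$ be the kernel of the projection of $K$ to a finite set of coordinates that includes $\pi$. By uniform continuity, if this set is large enough then $|h_j(ku)-h_j(k)|\leq\epsilon$ for all $u\in N$, $k\in K$ and $j$. The averages $\tilde h_j(k)=\int_Nh_j(ku)\,du$ are continuous functions on the compact Lie group $\Gamma=K/N$. They take values within $2\epsilon$ of $C$, consecutive ones differ by at most $\epsilon$, and $\tilde h_0=h_0$, $\tilde h_n=h_n$. Interpolating linearly and composing with the retraction, we get a homotopy in $C$ from the orbit map $\Gamma\to C$, $k\mapsto\pi(k)v$, to a constant map.

The orbit map is a fiber bundle. Hence this homotopy lifts to a homotopy from $\mathrm{id}_\Gamma$ to a map with values in a single fiber. That map is not onto, since $C$ has more than one point. But a self-map of a closed manifold that is homotopic to the identity is onto, because it maps each component to itself with degree one modulo $2$.
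\end{proof}

The next lemma is a concrete form of the familiar description of the compact factor of a product.

\begin{lemma}\label{lem:kron}
Let $(A,\sigma)$ and $(B,\tau)$ be $G$-systems. There are countable products $A_0,B_0$ of finite-dimensional orthogonal representations of $G$, and Borel maps $p:A\to A_0$ and $q:B\to B_0$, equivariant almost everywhere, with the following property. Every function in a finite-dimensional invariant subspace of $L^2(\sigma\otimes\tau)$ is almost everywhere a function of $(p(a),q(b))$.
\end{lemma}

\begin{proof}
An orthonormal basis of a $d$-dimensional invariant subspace of $L^2(\sigma)$ is a map $A\to\R^d$ that is almost everywhere equivariant for some orthogonal representation of $G$. Take a maximal orthogonal family of non-zero finite-dimensional invariant subspaces. It is countable, and we let $p$ be the product of the corresponding maps. By maximality, the orthogonal complement $H_A$ of the family is weakly-mixing. Define $q$ and $H_B$ in the same way. A finite-dimensional invariant subspace of $L^2(\sigma\otimes\tau)$ projects to zero in the weakly-mixing representations $H_A\otimes L^2(\tau)$ and $L^2(\sigma)\otimes H_B$. So it lies in $H_A^\perp\otimes H_B^\perp$, whose elements are functions of $(p,q)$.
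\end{proof}

We now show that a system with a non-trivial compact factor cannot be joined to an independent copy of itself by a continuous chain with small steps.

\begin{theorem}\label{thm:chain}
Let $(E,\mu)$ be an ergodic $G$-system that is not weakly-mixing. There are $\epsilon>0$ and a bounded continuous map $f:E\to\R^d$ for which the following holds.

Let $(A,\sigma)$ and $(B,\tau)$ be $G$-systems, and let $\Phi_0,\dots,\Phi_n:A\times B\to E$ be continuous equivariant maps such that
\begin{enumerate}
\item $(\Phi_j)_*(\sigma\otimes\tau)\ll\mu$ for every $j$;
\item $\Phi_0(a,b)$ depends only on $a$, and $\Phi_n(a,b)$ depends only on $b$.
\end{enumerate}
Then $\int|f\circ\Phi_j-f\circ\Phi_{j-1}|\,d\gamma>\epsilon$ for some $1\leq j\leq n$ and some $\gamma\in\I(\sigma\otimes\tau)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $\epsilon$ and $f$.} Since $\mu$ is not weakly-mixing, there are a representation $\pi:G\to\mathrm O(d)$ and a Borel map $F:E\to\R^d$, not almost everywhere constant, such that $F(gx)=\pi(g)F(x)$ almost everywhere. The orbit space of the compact group $\overline{\pi(G)}$ is a separable metric space, and the image of $F$ in it is an invariant function. By ergodicity we may assume that $F$ takes all its values in one orbit $C$, which has more than one point. Choose $\epsilon$ admissible for $C$, and a bounded continuous $f$ with $\int|f-F|\,d\mu\leq\epsilon$.

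Suppose that some chain $\Phi_0,\dots,\Phi_n$ violates the conclusion. For $\gamma\in\I(\sigma\otimes\tau)$ we have $(\Phi_j)_*\gamma\in\I(\mu)=\{\mu\}$. Therefore
\begin{equation}\label{eq:two}
\int|f-F|\circ\Phi_j\,d\gamma\leq\epsilon,\qquad
\int|f\circ\Phi_j-f\circ\Phi_{j-1}|\,d\gamma\leq\epsilon
\end{equation}
for all $j$ and all $\gamma\in\I(\sigma\otimes\tau)$.

\emph{Step 2: passing to the compact factors.} Take $p$ and $q$ from Lemma \ref{lem:kron}. Let $K$ be the closure of the image of $G$ in the product of $\mathrm O(d)$ and the orthogonal groups of the factors of $A_0$ and $B_0$. We also write $\pi$ for the projection of $K$ to $\mathrm O(d)$, so $C$ is an orbit of $\pi(K)$. The group $K$ acts continuously on $A_0$ and on $B_0$. Since the image of $G$ is dense, $K$ preserves $p_*\sigma$ and $q_*\tau$. Put $\zeta=p_*\sigma\otimes q_*\tau$, and let $K$ act diagonally on points $z=(x,y)\in A_0\times B_0$.

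The coordinates of $F\circ\Phi_j$ span a finite-dimensional invariant subspace. Hence $F\circ\Phi_j=F_j\circ(p,q)$ almost everywhere, for a Borel map $F_j:A_0\times B_0\to C$. The identity $F_j\circ k=\pi(k)F_j$ holds in $L^2(\zeta;\R^d)$ for $k$ in the image of $G$, and by strong continuity for all $k\in K$. By Fubini's theorem,
\begin{equation}\label{eq:Fj}
F_j(z)=\int_K\pi(k)^{-1}F_j(kz)\,dk\qquad\text{for $\zeta$-almost every $z$.}
\end{equation}

Fix everywhere defined Borel disintegrations $x\mapsto\sigma_x\in\Prob(A)$ and $y\mapsto\tau_y\in\Prob(B)$ of $\sigma$ over $p$ and of $\tau$ over $q$. For a bounded Borel function $\phi$ on $A\times B$ put
\[
P\phi(x,y)=\int\phi\,d(\sigma_x\otimes\tau_y).
\]
This is a version of the conditional expectation given $(p,q)$. In particular $P(F\circ\Phi_j)=F_j$ almost everywhere.

We claim that if $\phi$ is real-valued and $\gamma(\phi)\leq\epsilon$ for all $\gamma\in\I(\sigma\otimes\tau)$, then
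\begin{equation}\label{eq:avg}
\int_KP\phi(kz)\,dk\leq\epsilon\qquad\text{for $\zeta$-almost every $z$.}
\end{equation}
Indeed, the set $S$ on which the inequality fails is $K$-invariant. If $\zeta(S)>0$, conditioning $\sigma\otimes\tau$ on the preimage of $S$ gives $\gamma\in\I(\sigma\otimes\tau)$ with
\[
\gamma(\phi)=\frac1{\zeta(S)}\int_SP\phi\,d\zeta=\frac1{\zeta(S)}\int_S\int_KP\phi(kz)\,dk\,d\zeta(z)>\epsilon,
\]
contrary to the assumption.

\emph{Step 3: averaging.} For every $z$ define
\[
H_j(z)=\int_K\pi(k)^{-1}P(f\circ\Phi_j)(kz)\,dk.
\]
Then $H_j(kz)=\pi(k)H_j(z)$ for all $k$ and $z$. By (2), $H_0(x,y)$ depends only on $x$, and $H_n(x,y)$ only on $y$. Apply \eqref{eq:avg} to the two integrands in \eqref{eq:two}. Using \eqref{eq:Fj} and the orthogonality of $\pi(k)$, we find that for $\zeta$-almost every $z$ and all $j$,
\begin{equation}\label{eq:good}
\dist(H_j(z),C)\leq|H_j(z)-F_j(z)|\leq\epsilon,\qquad |H_j(z)-H_{j-1}(z)|\leq\epsilon.
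\end{equation}

\emph{Step 4: moving the second coordinate alone.} As $\zeta$ is a product measure, it is preserved by $(x,y)\mapsto(x,ly)$ for every $l\in K$. By Fubini's theorem we can fix $(x,y)$ such that \eqref{eq:good} holds at $z=(x,ly)$ for almost every $l\in K$. Put $h_j(l)=H_j(x,ly)$.

Each $h_j$ is continuous. To see this, write
\[
h_j(l)=\int_K\pi(k)^{-1}\Lambda_j(\sigma_{kx},\tau_{kly})\,dk,
\qquad \Lambda_j(\sigma',\tau')=\int f\circ\Phi_j\,d(\sigma'\otimes\tau').
\]
Since $f\circ\Phi_j$ is bounded and continuous, so is $\Lambda_j$ on $\Prob(A)\times\Prob(B)$. The map $k\mapsto\tau_{ky}$ is a Borel map from $K$ to a Polish space. If $l_i\to l$, then by Lusin's theorem its translates $k\mapsto\tau_{kl_iy}$ converge to $k\mapsto\tau_{kly}$ in Haar measure. Bounded convergence along almost everywhere convergent subsequences gives $h_j(l_i)\to h_j(l)$.

Haar measure has full support, so $\dist(h_j(l),C)\leq\epsilon$ and $|h_j(l)-h_{j-1}(l)|\leq\epsilon$ for every $l\in K$. The map $h_0$ is constant, while
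\[
h_n(l)=H_n(lx,ly)=\pi(l)H_n(x,y).
\]
Choose $v\in C$ with $|v-H_n(x,y)|\leq\epsilon$ and put $h_{n+1}(l)=\pi(l)v$. The maps $h_0,\dots,h_{n+1}$ contradict Lemma \ref{lem:top}.
\end{proof}

\section{Ergodic properties of divisible processes}

\subsection{Preliminaries}

Weak-mixing implies ergodicity by definition, so only the converse is at issue. The first lemma reduces it to countable groups.

\begin{lemma}\label{lem:countable}
Let $\bX$ be a stationary $G$-process with values in a Polish space, which is ergodic and not weakly-mixing. There is a countable subgroup $G'\leq G$ such that the $G'$-process $(X_g)_{g\in G'}$ is ergodic and not weakly-mixing.
\end{lemma}

\begin{proof}
For a countable subgroup $H\leq G$, let $L^2_H\subset L^2(\P_\bX)$ be the separable subspace of functions of the coordinates in $H$. Every element of $L^2(\P_\bX)$ belongs to some $L^2_H$. Let $V$ be a finite-dimensional invariant subspace containing a non-constant function, and choose a countable subgroup $G_1$ with $V\subset L^2_{G_1}$.

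For $\phi\in L^2(\P_\bX)$, the vector of least norm in the closed convex hull of the orbit of $\phi$ is invariant. By ergodicity it is the constant $\E\phi$, and countably many translates of $\phi$ suffice to approximate it. Apply this to a countable dense subset of $L^2_{G_i}$. We obtain a countable subgroup $G_{i+1}\supset G_i$ such that, for every $\phi\in L^2_{G_i}$, the closed convex hull of the $G_{i+1}$-orbit of $\phi$ contains $\E\phi$.

Let $G'=\bigcup_iG_i$. Convex combinations of shifts are contractions, and $\bigcup_iL^2_{G_i}$ is dense in $L^2_{G'}$. Hence for every $\phi\in L^2_{G'}$ the closed convex hull of its $G'$-orbit contains $\E\phi$. So the restricted process is ergodic. The subspace $V$ shows that it is not weakly-mixing.
\end{proof}

Roots restrict to roots, so the hypotheses of Theorems \ref{thm:main} and \ref{thm:biinv} pass to subgroups. For the rest of the section we therefore assume that $G$ is countable. Then $E=L^G$ is a Polish monoid on which $G$ acts by automorphisms, and we write $\mu=\P_\bX$.

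The second lemma makes an estimate on a root uniform over its invariant parts.

\begin{lemma}\label{lem:cond}
Let $(E,\nu)$ be a $G$-system and let $U$ be a Borel set with $\nu(U^c)<\eta$. There is $\nu'\in\I(\nu)$ such that $\nu''(U^c)\leq\eta$ for every $\nu''\in\I(\nu')$.
\end{lemma}

\begin{proof}
Let $\psi$ be the conditional probability of $U^c$ given the invariant $\sigma$-algebra. Since $\nu(\psi)<\eta$, the invariant set $\{\psi\leq\eta\}$ has positive measure. Let $\nu'$ be $\nu$ conditioned on this set. If $\nu''\in\I(\nu')$, then $d\nu''/d\nu$ is invariant and vanishes outside the set. Thus $\nu''(U^c)=\nu''(\psi)\leq\eta$.
\end{proof}

\subsection{Small roots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mu$ is ergodic and not weakly-mixing, and take $\epsilon$ and $f$ from Theorem \ref{thm:chain}. Let $M=\sup|f|$, and fix $\eta>0$ with $(2+8M)\eta\leq\epsilon$. Choose a compact set $Q\subset E$ with $\mu(Q^c)\leq\eta$. By joint continuity of the multiplication and compactness of $Q$, there is an open neighborhood $U$ of $1$ in $E$ such that
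\begin{equation}\label{eq:unif}
|f(ux)-f(x)|\leq\eta\quad\text{and}\quad|f(xu)-f(x)|\leq\eta\qquad(u\in U,\ x\in Q).
\end{equation}
A basic neighborhood of $1$ constrains only finitely many coordinates, and all coordinates of a root have the same law. So some root, of order $n$ say, has a law $\nu$ with $\nu(U^c)<\eta$. Take $\nu'$ from Lemma \ref{lem:cond}.

Let $A=B=E^n$ and $\sigma=\tau=(\nu')^{\otimes n}$, and define
\[
\Phi_j(a,b)=a_{j+1}\cdots a_n\,b_1\cdots b_j,\qquad 0\leq j\leq n.
\]
These maps are continuous and equivariant. Each carries $\sigma\otimes\tau$ to $(\nu')^{*n}\ll\nu^{*n}=\mu$. Also $\Phi_0$ depends only on $a$ and $\Phi_n$ only on $b$.

Fix $1\leq j\leq n$ and $\gamma\in\I(\sigma\otimes\tau)$. Under $\gamma$, the laws of $\Phi_{j-1}$ and $\Phi_j$ belong to $\I(\mu)=\{\mu\}$, and the laws of $a_j$ and $b_j$ belong to $\I(\nu')$. Hence, outside a set of $\gamma$-measure at most $4\eta$, we have $\Phi_{j-1},\Phi_j\in Q$ and $a_j,b_j\in U$. There the identity $a_j\Phi_j=\Phi_{j-1}b_j$ and \eqref{eq:unif} give
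\[
|f(\Phi_j)-f(\Phi_{j-1})|\leq|f(\Phi_j)-f(a_j\Phi_j)|+|f(\Phi_{j-1}b_j)-f(\Phi_{j-1})|\leq2\eta.
\]
It follows that $\int|f\circ\Phi_j-f\circ\Phi_{j-1}|\,d\gamma\leq2\eta+8M\eta\leq\epsilon$ for all $j$ and $\gamma$. This contradicts Theorem \ref{thm:chain}.
\end{proof}

\subsection{Roots of unbounded order}

With a bi-invariant metric, changing one letter of a word slightly changes the product slightly, wherever the letter stands. It is then enough for the roots to concentrate near some point, which need not be the identity.

\begin{proof}[Proof of Theorem \ref{thm:biinv}]
Let $D\leq1$ be a compatible bi-invariant metric on $L$. Enumerate $G=\{g_1,g_2,\dots\}$ and put $D_E(x,y)=\sum_i2^{-i}D(x_{g_i},y_{g_i})$. This is a compatible bi-invariant metric on $E$.

Suppose that $\mu$ is ergodic and not weakly-mixing, and choose $\epsilon,f,M,\eta,Q$ as in the previous proof. There is $r>0$ such that $|f(x)-f(y)|\leq\eta$ whenever $x\in Q$ and $D_E(x,y)\leq2r$. By Lemma \ref{lem:conc} and Fubini's theorem, there are a root $\bY$, of order $n$ say, and a point $c\in L$ with $\E D(Y_e,c)<r\eta$. Let $U\subset E$ be the ball of radius $r$ around the constant configuration $c$. By stationarity and Markov's inequality, the law $\nu$ of $\bY$ satisfies $\nu(U^c)<\eta$.

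Take $\nu'$ from Lemma \ref{lem:cond}, let $A=B=E^n$ and $\sigma=\tau=(\nu')^{\otimes n}$, and this time define
\[
\Phi_j(a,b)=b_1\cdots b_j\,a_{j+1}\cdots a_n.
\]
Conditions (1) and (2) of Theorem \ref{thm:chain} hold as before, and $D_E(\Phi_j,\Phi_{j-1})=D_E(b_j,a_j)$. For $\gamma\in\I(\sigma\otimes\tau)$, we have $\Phi_j\in Q$ and $a_j,b_j\in U$ outside a set of $\gamma$-measure at most $3\eta$. Hence $\int|f\circ\Phi_j-f\circ\Phi_{j-1}|\,d\gamma\leq\eta+6M\eta\leq\epsilon$, contradicting Theorem \ref{thm:chain}.
\end{proof}

\section{Ergodic properties via the L\'evy measure}

\subsection{Preliminaries}\label{sec:levyprelim}

In this section $G$ is countable, $L$ is a Polish group and $\bZ$ is an invariant L\'evy process. Let $\mu_t$ be the law of $\bZ(t)$. These laws determine the law of the path, which is therefore $G$-invariant. For the Poisson process of jumps and its compensation formula see \cite[Chapter XII, \S1]{RY}.

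If $L$ is a connected Lie group, we use the theorems of Hunt and of Applebaum \& Kunita, as presented in \cite[Theorems 1.1 and 1.2]{Li}. A L\'evy process in a Lie group is determined in law by a drift, a covariance and a L\'evy measure. Its filtration carries a Brownian motion in the Lie algebra, independent of the jumps. The process is the unique solution of a stochastic integral equation driven by this Brownian motion and the jumps, and it is measurable with respect to them. The continuous martingale part of a smooth function of the process is the integral of its left-invariant differential against the Brownian motion.

We apply this to every finite set of coordinates of $\bZ$. The last property shows that the resulting Brownian motions are consistent. We obtain an $\mathfrak l^G$-valued Brownian motion $\bB$, independent of the jumps, whose coordinate $B_g$ is the same measurable function of the path $Z_g$ for all $g$. The \emph{Gaussian part} of $\bZ$ is the stationary process $\bB(1)$. Let $\mathcal H$ be the closed linear span in $L^2$ of its scalar coordinates.

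\begin{lemma}\label{lem:fock}
If $\Pi$ is null, then the action of $G$ on the jump process is weakly-mixing. In the Lie case, $\bB(1)$ is ergodic if and only if $\mathcal H$ is a weakly-mixing representation, and then the action of $G$ on the path $\bB$ is weakly-mixing.
\end{lemma}

\begin{proof}
We recall the standard argument. The sum of the squares of an orthonormal basis of a finite-dimensional invariant subspace is an invariant function. For a non-zero subspace of $L^2(\Pi)$ this function gives an a.c.i.p. For a non-zero subspace of $\mathcal H$ it is a non-constant function of $\bB(1)$. So $L^2(\Pi)$ is weakly-mixing if $\Pi$ is null, and $\mathcal H$ is weakly-mixing if $\bB(1)$ is ergodic.

By the Wiener--It\^o chaos decompositions, the $L^2$ spaces of the jump process and of $\bB$ are the symmetric Fock spaces over $L^2(\Pi)\otimes L^2(\R_+)$ and $\mathcal H\otimes L^2(\R_+)$. Every chaos of positive order embeds in a tensor product having $L^2(\Pi)$, respectively $\mathcal H$, as a factor. It is weakly-mixing when that factor is, which proves the remaining assertions.
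\end{proof}

\subsection{Characterization of ergodicity}

\begin{proposition}\label{prop:absorb}
Suppose that $\Pi$ is not null, or that $L$ is a connected Lie group and the Gaussian part is not ergodic. Then there is $\rho\in\Prob(L^G)$, $\rho\neq\delta_1$, such that $\rho*\mu_t=\mu_t$ for every $t>0$ for which $\mu_t$ is ergodic.
\end{proposition}

\begin{proof}
Let $\mu_t$ be ergodic. If $R\geq0$ is a $G$-invariant function of the path with mean one, then the law of $\bZ(t)$ under $R\,d\P$ belongs to $\I(\mu_t)$, and so equals $\mu_t$. We use densities $R_s$ that depend on the path up to a time $s\in(0,t)$.

Suppose first that $\Pi$ is not null. A suitable superlevel set of the density of an a.c.i.p.\ is an invariant set $J$ with $0<\Pi(J)<\infty$. Let $\rho$ be the normalized restriction of $\Pi$ to $J$; it gives no mass to $1$. Let $R_s$ be the number of jumps in $J$ during $[0,s]$, divided by $s\Pi(J)$. For bounded continuous $\phi$, the strong Markov property at the times of these jumps and the compensation formula give
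\[
\mu_t(\phi)=\E\big[R_s\,\phi(\bZ(t))\big]=\frac1s\int_0^s(\mu_r*\rho*\mu_{t-r})(\phi)\,dr.
\]
The integrand is continuous in $r$. Letting $s\to0$ yields $\mu_t=\rho*\mu_t$.

Suppose next that the Gaussian part is not ergodic. By Lemma \ref{lem:fock}, $\mathcal H$ has an invariant subspace of finite dimension $d\geq1$. Choose an orthonormal basis of it, and apply the same linear functionals to $\bB(s)$ for all $s$. This gives a standard Brownian motion $W$ in $\R^d$, on which $G$ acts by orthogonal matrices. The linear map
\[
\xi:\R^d\to\mathfrak l^G,\qquad \xi(v)=\E\big[\langle v,W(1)\rangle\,\bB(1)\big],
\]
is injective, since $\xi(v)=0$ means that $\langle v,W(1)\rangle\in\mathcal H$ is orthogonal to $\mathcal H$. Let $\rho$ be the law of the coordinatewise exponential $\exp\xi(v)$, for $v$ uniform in the unit ball. As $\exp$ is injective near $0\in\mathfrak l$, we have $\rho\neq\delta_1$. Put
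\[
R_{s,v}=\exp\Big(\frac{\langle v,W(s)\rangle}{s}-\frac{|v|^2}{2s}\Big),
\]
and let $R_s$ be its average over $v$ in the unit ball. Then $R_s$ is a function of $|W(s)|$, so it is $G$-invariant.

By the Cameron--Martin theorem, the only effect of the density $R_{s,v}$ is to add the drift $\xi(v)/s$ to $\bB$ during $[0,s]$. Restrict to a finite set of coordinates, and let $\mathcal A$ be the generator of the restricted process. Under $R_{s,v}\,d\P$ its generator on $[0,s]$ is $\mathcal A+\xi(v)/s$, where $\xi(v)$ acts as a left-invariant vector field. For smooth compactly supported $\phi$, the function
\[
u(r,x)=\phi\big(x\exp((1-r/s)\xi(v))\big)
\]
is annihilated by $\partial_r+\xi(v)/s$, and $\mathcal Au$ is bounded uniformly in $s$ and $r\in[0,s]$. Dynkin's formula gives
\[
\E\big[R_{s,v}\,\phi(\bZ(s))\big]=\phi(\exp\xi(v))+O(s).
\]
Averaging over $v$, we see that the law $\rho_s$ of $\bZ(s)$ under $R_s\,d\P$ tends to $\rho$ as $s\to0$. The increment over $[s,t]$ is independent of the past, so $\mu_t=\rho_s*\mu_{t-s}$. In the limit $\mu_t=\rho*\mu_t$.
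\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Assume that $\Pi$ is null and, in case (2), that the Gaussian part is ergodic. The path $\bZ$ is measurable with respect to the jumps in case (1), and with respect to the jumps and the independent path $\bB$ in case (2). Products and factors of weakly-mixing actions are weakly-mixing. By Lemma \ref{lem:fock}, every $\bZ(t)$ is weakly-mixing, and hence ergodic.

Assume now that these conditions fail, and take $\rho$ from Proposition \ref{prop:absorb}. If every $\mu_t$ were ergodic, letting $t\to0$ in $\rho*\mu_t=\mu_t$ would give $\rho=\delta_1$. This proves the last assertion of the theorem. If $\mu_1$ is ergodic, then every coordinate marginal $\rho_g$ of $\rho$ satisfies $\rho_g*\lambda=\lambda$, where $\lambda$ is the law of $X_e$. Some $\rho_g$ differs from $\delta_1$, so by Lemma \ref{lem:CD} the stabilizer of $\lambda$ is non-trivial. This proves necessity in (1) and (2).
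\end{proof}

\begin{remark}\label{rem:stab}
Let $\lambda_t$ be the law of $Z_e(t)$, let $u$ be a continuous unitary representation of $L$, and put $T_t=\int u\,d\lambda_t$. This is a strongly continuous semigroup. If $x$ stabilizes $\lambda_1$ then $u(x)T_1=T_1$, so $u(x)$ is the identity whenever $T_1$ has dense range. The range is dense if $u$ is finite-dimensional. It is also dense if all $\lambda_t$ are symmetric under inversion, since then $T_t=e^{-tA}$ with $A$ self-adjoint. Hence the stabilizer is trivial when $L$ is compact, by the Peter--Weyl theorem, and when $L$ is locally compact and the $\lambda_t$ are symmetric, by the regular representation. Being compact, it is also trivial when $L$ has no non-trivial compact subgroup.
\end{remark}

\subsection{Processes driven by stable noise}\label{sec:stable}

Let $\Pi=\Theta_*\tilde m$, where $\tilde m=m\otimes|r|^{-1-\alpha}dr$ and $\Theta$ is given by \eqref{eq:Theta}. If $f_g(\omega)\neq0$, then $\exp(rf_g(\omega))=1$ for only countably many $r$. Hence $\Theta\neq1$ almost everywhere. The measure $\Pi$ is symmetric under inversion, and $\int\min(1,|rf_g|^2)\,d\tilde m$ is a constant multiple of $\int|f_0|^\alpha dm$. By Hunt's theorem, on each finite set of coordinates the operator
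\[
\mathcal A\phi(x)=\frac12\int\big(\phi(xy)+\phi(xy^{-1})-2\phi(x)\big)\,d\Pi(y)
\]
generates a symmetric L\'evy process with no Gaussian part. These processes are consistent, and their projective limit is the process $\bZ$ of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Following \cite{Roy12}, consider the Maharam extension
\[
g^{-1}(\omega,r)=\big(g^{-1}\omega,\ c_g(\omega)w_g(\omega)^{1/\alpha}r\big).
\]
The cocycle identities say that this is an action, and a change of variables shows that it preserves $\tilde m$. The map $\Theta$ is equivariant, so $\Pi$ and $\bZ$ are invariant. By Theorems \ref{thm:main} and \ref{thm:null} and Remark \ref{rem:stab}, it remains to show that $\Pi$ is null if and only if $G\curvearrowright(\Omega,m)$ is null.

If $\Pi$ is not null, it has an invariant set $J$ of finite positive measure. The normalized restriction of $\tilde m$ to $\Theta^{-1}J$ projects to an a.c.i.p.\ on $\Omega$. Conversely, let $h\,dm$ be an a.c.i.p., so that $w_g\cdot h\circ g^{-1}=h$ for all $g$. Then the set $\{(\omega,r):|r|^\alpha h(\omega)>1\}$ is invariant and has $\tilde m$-measure $2/\alpha$. The normalized restriction of $\tilde m$ to this set is carried by $\Theta$ to an a.c.i.p.\ for $\Pi$.
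\end{proof}

\section{Constructions and examples}\label{sec:examples}

\subsection{Processes with small roots}

Let $\bX$ be a stationary $\R^d$-valued process with infinitely divisible finite-dimensional distributions. The distinguished $n$-th roots of their characteristic functions are consistent and shift-invariant. They define a root of order $n$, which tends to $0$ as $n\to\infty$. Thus Theorem \ref{thm:main} contains the main theorem of \cite{ARR}, without the separability assumption.

If $\bX$ is max-infinitely divisible, take $L=([\ell,\infty),\max)$, where $\ell\geq-\infty$ is the essential infimum of $X_e$. The $n$-th roots of the joint distribution functions define small roots. So the equivalence in \cite{KS} holds over every group. More generally, for any Polish monoid $L$, Theorem \ref{thm:main} applies to every member of a convolution semigroup of stationary laws on $L^G$ whose one-site marginals tend to $\delta_1$ as $t\to0$.

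\subsection{Roots that are not small}

\begin{example}\label{ex:circle}
Let $L=\R/\Z$ and $X_g=V+g\theta$ for $g\in\Z$, where $V$ is uniform and $\theta$ is irrational. This process is ergodic and not weakly-mixing. For every $n$, the process $(V+g\theta/n)_{g\in\Z}$ is a root of order $n$. Hence the stabilizer assumption in Theorem \ref{thm:biinv} is needed.
\end{example}

Without compact subgroups another mechanism is required. We use Khinchin's example of the failure of cancellation for convolutions on $\R$ \cite[\S XV.2a]{Fe}. It allows each factor of a product to erase the periodicity of the next one.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Give $\Q$ the discrete topology and $\R^\Q$ the product topology. Let $L=\R^\Q\rtimes\Q$, with
\[
(\xi,r)(\xi',r')=\big(\xi+\xi'(\cdot-r),\ r+r'\big).
\]
This is a metabelian Polish group. Neither $\Q$ nor $\R^\Q$ has a non-trivial compact subgroup, so $L$ has none.

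Let $\sigma_0$ be the law on $\R$ with characteristic function $\max(1-|t|,0)$. Let $\sigma_1$ be the law whose characteristic function is $2$-periodic and equals $1-|t|$ on $[-1,1]$. Then $\sigma_0\neq\sigma_1$, while $\sigma_0*\sigma_0=\sigma_0*\sigma_1$. Call this common law $\theta$.

For rational $r>0$ define a $\Z$-process $\bY^{(r)}=((\xi_g,r))_{g\in\Z}$ as follows. Choose $\kappa\in\Z/2\Z$ uniformly. Given $\kappa$, let the variables $\xi_g(q)$, for $g\in\Z$ and $q\in\Q$, be independent with laws
\[
\xi_g(q)\sim\begin{cases}
\sigma_{(g+\kappa)\bmod2}&q=0,\\
\theta&0<q<r,\\
\sigma_0&q=r,\\
\delta_0&\text{otherwise.}
\end{cases}
\]
This process is stationary. Multiply independent processes $\bY^{(r)}$ and $\bY^{(r')}$, and condition on their coins $\kappa$ and $\kappa'$. The two contributions overlap only at $q=r$. There the sum has law $\sigma_0*\sigma_{(g+\kappa')\bmod2}=\theta$, whatever $\kappa'$ is. Hence $\bY^{(r)}\bY^{(r')}\ed\bY^{(r+r')}$, and $\bX=\bY^{(1)}$ has the root $\bY^{(1/n)}$ of every order $n$.

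The process $\bX$ is a factor of the product of the rotation on two points with an i.i.d.\ process, so it is ergodic. By the law of large numbers applied to $(\xi_{2g}(0))_{g\in\Z}$, the coin $\kappa$ is a function of $\bX$. Then $(-1)^\kappa$ is an eigenfunction with eigenvalue $-1$, so $\bX$ is not weakly-mixing.
\end{proof}

\subsection{The other hypotheses}

In the following two examples $\xi_g=(-1)^{g+\kappa}$ for $g\in\Z$, where $\kappa$ is a fair coin. This process is ergodic and not weakly-mixing.

\begin{example}
In Theorem \ref{thm:main} the factors must be identically distributed. Let $L$ be the affine group of the line and let $X_g$ be the translation by $\xi_g$. Let $T$ be the dilation by $a>1$, and let $Y_g$ be the translation by $a^{-n}\xi_g$. Then $X_g=T^nY_gT^{-n}$. Taking $a$ close to $1$ and then $n$ large, we write $\bX$ as a product of $2n+1$ independent stationary processes, all with values in a prescribed neighborhood of the identity.
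\end{example}

\begin{example}
Continuity of the multiplication cannot be weakened to Borel measurability. On $\R$ put $0\star y=y$, and $x\star y=\operatorname{sgn}(x)(|x|+|y|)$ for $x\neq0$. This operation is associative with identity $0$, and it is continuous except at the pairs $(0,y)$ with $y\neq0$. The process $(\xi_g)_{g\in\Z}$ has the small roots $(\xi_g/n)_{g\in\Z}$.
\end{example}

\appendix

\section{Two lemmas on convolutions}

The following facts belong to the classical theory of convolutions on groups developed by Tortrat \cite{To} and Csisz\'ar \cite{Cs}. We prove them in the form used above.

Let $L$ be a Polish group and $\lambda\in\Prob(L)$. Fix continuous functions $\phi_i:L\to[-1,1]$, $i\geq1$, that separate probability measures. For a finite signed measure $\sigma$ put $\|\sigma\|^2=\sum_i2^{-i}\sigma(\phi_i)^2$. For a compact set $Q\subset L$,
\begin{equation}\label{eq:proper}
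\lambda(Q)>\tfrac12\ \text{ and }\ (\delta_x*\lambda)(Q)>\tfrac12\quad\Longrightarrow\quad x\in QQ^{-1},
\end{equation}
since $Q$ and $x^{-1}Q$ must intersect. In particular, the stabilizer of $\lambda$ is compact.

\begin{lemma}\label{lem:CD}
If $\rho\in\Prob(L)$ and $\rho*\lambda=\lambda$, then $\rho$ is concentrated on the stabilizer of $\lambda$.
\end{lemma}

\begin{proof}
Choose a compact set $Q$ with $\lambda(Q)>1/2$. The function $x\mapsto(\delta_x*\lambda)(Q)$ is upper semicontinuous. By \eqref{eq:proper}, the set $S$ on which it attains its maximum is non-empty and compact. Choose $x\in S$ maximizing the continuous function $\|\delta_x*\lambda\|$ over $S$. Since $\delta_x*\lambda=\int\delta_{xy}*\lambda\,d\rho(y)$, we have $xy\in S$ for $\rho$-almost every $y$. Therefore
\[
\int\|\delta_{xy}*\lambda-\delta_x*\lambda\|^2\,d\rho(y)=\int\|\delta_{xy}*\lambda\|^2\,d\rho(y)-\|\delta_x*\lambda\|^2\leq0.
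\]
Thus $\delta_y*\lambda=\lambda$ for $\rho$-almost every $y$.
\end{proof}

\begin{lemma}\label{lem:conc}
Suppose that $L$ has a compatible bi-invariant metric $D\leq1$, and that $\lambda$ has trivial stabilizer. If $\rho_n^{*n}=\lambda$ along an unbounded sequence of integers $n$, then $\int D\,d(\rho_n\otimes\rho_n)\to0$ along this sequence.
\end{lemma}

\begin{proof}
Let $\widehat D$ be the Kantorovich metric on $\Prob(L)$ associated with $D$. It induces the weak topology, is invariant under translations, and does not increase when both measures are convolved with a third.

Let $Y_1,\dots,Y_n,Y'$ be independent with law $\rho_n$. The random measures
\[
M_j=\delta_{Y_1\cdots Y_j}*\rho_n^{*(n-j)},\qquad 0\leq j\leq n,
\]
form a martingale with mean $\lambda$, so $\sum_j\E\|M_j-M_{j-1}\|^2\leq1$. Choose $j=j(n)$ whose term is at most $1/n$, and obtain $M_j'$ from $M_j$ by replacing $Y_j$ with $Y'$. Given $Y_1,\dots,Y_{j-1}$, the measures $M_j$ and $M'_j$ are independent and identically distributed with mean $M_{j-1}$. Hence $\E\|M_j-M_j'\|^2\leq2/n$.

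Both random measures have mean $\lambda$, so the laws of the pairs $(M_j,M'_j)$ are tight in $\Prob(L)^2$. By the last estimate, every limit law is concentrated on the diagonal. Thus $\widehat D(M_j,M_j')\to0$ in probability. Since $\lambda=\rho_n^{*(n-j)}*\rho_n^{*j}$,
\[
\widehat D\big(\lambda,\delta_{Y_j^{-1}Y'}*\lambda\big)
\leq\widehat D\big(\delta_{Y_j}*\rho_n^{*(n-j)},\ \delta_{Y'}*\rho_n^{*(n-j)}\big)
=\widehat D(M_j,M_j').
\]

Finally, suppose that $\delta_{x_i}*\lambda\to\lambda$ for a sequence $(x_i)$ in $L$. By Prokhorov's theorem and \eqref{eq:proper} the sequence is relatively compact. Its limit points stabilize $\lambda$, so $x_i\to1$. It follows that $D(Y_j,Y')=D(1,Y_j^{-1}Y')\to0$ in probability, and hence in mean.
\end{proof}

\end{document}
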